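\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Can Predictable Instruments Identify Impulse Responses\\ Without Invertibility?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study external instruments that are correlated with past structural shocks in systems that are not invertible. Lagged controls do not repair such instruments, and the available remedy requires a large panel. We show that a fixed number of noisy series is enough. In a state-space model with $n$ outcomes, $k$ instruments, $m$ shocks, and $d$ states, the impulse responses are generically identified if and only if $m<n+k$ or $k>d$, whatever the variance and serial correlation of the noise in the instruments. When this order condition fails, we give the sharp identified set. When $m=n$, no finite state is needed: for almost every impact matrix, one instrument recovers the shock and its responses.
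\end{abstract}

\begin{quotation}\small\noindent Keywords: external instrument, local projection, lag exogeneity, invertibility, state-space model, order condition, partial identification.
\end{quotation}

\section{Introduction}

External instruments for macroeconomic shocks are often predictable. High-frequency monetary surprises, for example, can be forecast from information available before the announcement (Miranda-Agrippino and Ricco, 2021; Bauer and Swanson, 2023), so they reflect earlier shocks as well as the shock of interest. The usual response is to add lagged outcomes to the local projection instrumental variable (LP-IV) regression. Stock and Watson (2018) prove that this works for all such instruments only if the system is invertible, meaning that current and past outcomes reveal the shocks. Foresight, measurement error, and an excess of shocks over variables can each destroy invertibility. A researcher therefore seems to need either an instrument that is lag exogenous or a system that is invertible. Can the impulse responses be identified when both conditions fail? We show that they can, and we find the number of instruments that this takes.

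Our main result concerns a state-space economy with $n$ outcomes, $m$ shocks, and $d$ unobserved states. Each of $k$ instruments loads on the shock of interest and on the state, with unknown coefficients, and contains noise with an unrestricted spectrum. For generic coefficients, the autocovariances identify the impulse responses if and only if
\begin{equation}\label{order}
m<n+k\qquad\text{or}\qquad k>d .
\end{equation}
Only one instrument has to be relevant. The others can be noisy predetermined indicators, such as survey forecasts, and each of them allows one more shock, however large the state. When \eqref{order} fails, the sharp identified set is described by a linear matrix inequality. Our second result removes the finite state when $m=n$. One instrument with arbitrary dependence on past shocks then identifies the responses for almost every impact matrix.

To see what is at stake, consider a shock whose main effect arrives with a delay:
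\begin{equation}\label{ex}
y_t=\varepsilon_t+2\varepsilon_{t-1},\qquad z_t=\varepsilon_t-\varepsilon_{t-1}+v_t,
\end{equation}
where $v_t$ is white noise with variance $9$. The response after one period is twice the impact response. Section~\ref{sec-ill} shows that the LP-IV estimand of this ratio is
\[
\begin{array}{ccc}
\text{no controls} & \text{all lags of } y_t \text{ and } z_t & \text{lags of } y_t \text{ and } z_t^{\dagger}\\
-2 & -10 & 2
\end{array}
\]
where $z_t^{\dagger}$ is the projection of $z_t$ on past, current, and \emph{future} outcomes. Both conventional estimands have the wrong sign. The third is correct because the projection discards the noise and keeps the dependence on past shocks, which supplies the information that lagged outcomes lack.

Earlier work relaxes the two conditions only partly. Miranda-Agrippino and Ricco (2023) require just the shock of interest to be invertible, but the instrument must be uncorrelated with the leads and lags of the noninvertible shocks. Plagborg-M\o ller and Wolf (2021, 2022) and Forni, Gambetti, and Ricco (2023) allow any form of noninvertibility, but the instrument must be lag exogenous once it has been projected on observed lags. The closest result is that of Shi (2026), who allows dependence on all past shocks and controls for factors that span them. The factors follow an invertible VAR and are estimated from a panel whose size tends to infinity. Brignone, Franconi, and Mazzali (2023) also combine instruments with a large panel. Shi shows that LP-IV with a fixed set of noisy controls generically fails. We show that the failure belongs to the estimator: under \eqref{order}, a fixed set of series identifies the responses. To our knowledge, neither the order condition nor the sharp set has been obtained before. We use only second moments, unlike methods based on non-Gaussian shocks (Gouri\'eroux, Monfort, and Renne, 2020).

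Our proofs draw on several known ideas. The projection $z_t^{\dagger}$ comes from Plagborg-M\o ller and Wolf (2022), who use it to bound the scale of a shock with a valid instrument. Indexing equivalent models by the variance of the state is the method of stochastic realization theory (Faurre, 1976; Lindquist and Picci, 2015), and Komunjer and Ng (2011) use minimal realizations to study identification in equilibrium models. That rational systems with more series than shocks are generically free of zeros is due to Anderson and Deistler (2008); see also Forni, Giannone, Lippi, and Reichlin (2009). Their results apply to series from which the noise has been removed. Our contribution is to show how much of the noise-free system a few instruments reveal, and exactly when that is enough.

Section~\ref{sec-model} sets up the model and Section~\ref{sec-set} derives the identified set. Section~\ref{sec-order} establishes the order condition, and Section~\ref{sec-inf} treats moving averages without a finite state. Section~\ref{sec-ill} works through three examples, and Section~\ref{sec-conc} concludes. All proofs are in Appendix~\ref{sec-pf}.

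\section{Model and the Identification Problem}\label{sec-model}

\subsection{Moving Average with Predictable Instruments}

The $n$ outcomes follow $Y_t=\Theta(L)\varepsilon_t=\sum_{h\ge0}\Theta_h\varepsilon_{t-h}$, where $\varepsilon_t$ is an $m$-dimensional white noise with identity variance and the coefficients are absolutely summable. We write $e_j$ for the $j$th unit vector of any dimension. The parameters of interest are the responses to the first shock, $\theta_h=\Theta_he_1$. The $k$ instruments $z_t$ have mean zero, are jointly stationary with the shocks, and satisfy the following conditions.

\begin{assumption}\label{A-iv}\
\begin{enumerate}
\item[(i)] $\alpha\equiv\cov(z_t,\varepsilon_{1,t})\neq0$ (relevance)
\item[(ii)] $\cov(z_t,\varepsilon_{i,t})=0$ for $i\ge2$ (contemporaneous exogeneity)
\item[(iii)] $\cov(z_t,\varepsilon_{t+j})=0$ for $j\ge1$ (lead exogeneity)
\end{enumerate}
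\end{assumption}

\noindent These are the conditions of Stock and Watson (2018) without lag exogeneity. Projecting the instruments on the shocks gives
\begin{equation}\label{iv}
z_t=\alpha\varepsilon_{1,t}+\sum_{j\ge1}\Gamma_j\varepsilon_{t-j}+v_t,
\end{equation}
where the noise $v_t$ is uncorrelated with the shocks at all dates. We assume only that it has a spectral density $f_v$, so it may be correlated over time and across instruments. Spectral densities are scaled so that white noise has density equal to its variance.

\subsection{State-Space Structures}

Until Section~\ref{sec-inf}, the past acts through a state $s_t$ of dimension $d\ge1$:
\begin{equation}\label{ss}
s_{t+1}=As_t+B\varepsilon_t,\qquad Y_t=Cs_t+D\varepsilon_t,\qquad z_t=Hs_t+\alpha\varepsilon_{1,t}+v_t .
\end{equation}
The eigenvalues of $A$ lie inside the unit circle. The state determines the forecasts $CA^hs_t$ of $Y_{t+h}$ given all shocks through $t-1$, so \eqref{ss} lets the instruments depend on any of these forecasts. With $P=\var(s_t)$,
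\begin{equation}\label{lp}
\cov(Y_{t+h},z_t)=\theta_h\alpha'+CA^hPH',\qquad h\ge0 .
\end{equation}
The second term is the source of the bias in LP-IV.

A \emph{structure} consists of the coefficients in \eqref{ss} and the noise spectrum. Two structures are \emph{equivalent} if they give $(Y_t,z_t)$ the same autocovariances. The responses are \emph{identified} within a class of structures if every equivalent structure in the class has a sequence $(\theta_h)_{h\ge0}$ proportional to the true one. This determines all relative responses and all multipliers.

After an orthogonal transformation of the instruments, we may take $\alpha=ae_1$ with $a>0$. This is a choice of coordinates for the true structure, and a competing structure may have any nonzero $\alpha$. Let $H_1$ be the first row of $H$ and $H_2$ the other $k-1$ rows. The noise-free instruments are
\[
w_t=H_1s_t+a\varepsilon_{1,t},\qquad p_t=H_2s_t .
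\]
We collect the coefficients in $\vartheta=(A,B,C,D,H,a)$. A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial in $\vartheta$, and hence on an open set of full Lebesgue measure. Define
\[
G=\cov(s_{t+1},Y_t),\qquad N_0=\begin{pmatrix}A\\ C\end{pmatrix},\qquad \kappa=\begin{pmatrix}Be_1\\ De_1\end{pmatrix}.
\]

\begin{assumption}\label{A-min}\
\begin{enumerate}
\item[(i)] $(C',A'C',\ldots,(A')^{d-1}C')$ has rank $d$ (observability)
\item[(ii)] $(G,AG,\ldots,A^{d-1}G)$ has rank $d$ (reachability)
\item[(iii)] $(N_0,\kappa)$ has rank $d+1$
\end{enumerate}
\end{assumption}

\noindent The first two conditions say that every combination of the states is related to both future and past outcomes. The third says that no change in the initial state reproduces the response to the shock. We compare the true structure with all structures that have at most $d$ states. This class contains every equivalent structure that satisfies (i) and (ii), whatever dimension it was assumed to have.

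\section{The Instruments Bound the Responses}\label{sec-set}

Under Assumption~\ref{A-min}, the data determine $A$, $C$, and $H$ up to a change of basis. They leave open the variance of the state and the division of the first instrument into signal and noise. Let
\[
K=\begin{pmatrix}B\\ D\\ ae_1'\end{pmatrix},\qquad
N=\begin{pmatrix}A\\ C\\ H_1\end{pmatrix},\qquad
J=\begin{pmatrix}I_d\\ 0\\ 0\end{pmatrix},
\]
and let $\iota$ be the last unit vector of $\mathbb R^{d+n+1}$. For a symmetric $d\times d$ matrix $X$ and a scalar $\tau$, define
\[
M(X,\tau)=KK'+JXJ'-NXN'-\tau\iota\iota' .
\]
We call $(X,\tau)$ \emph{admissible} if
\begin{equation}\label{adm}
XH_2'=0,\qquad M(X,\tau)\succeq0,\qquad f_v(\omega)+\tau e_1e_1'\succeq0\ \text{ for almost every }\omega .
\end{equation}
Here $P+X$ is the state variance of a competing structure, and $\tau$ is the variance that it moves from the signal to the noise.

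\begin{proposition}\label{P-set}
Suppose that Assumption~\ref{A-min} holds, and let $\tilde m\ge1$. A sequence $(\tilde\theta_h)$ is the response in an equivalent structure with at most $d$ states and at most $\tilde m$ shocks if and only if
\begin{equation}\label{resp}
\tilde a\,\tilde\theta_h=a\theta_h-CA^hXH_1'\qquad\text{for all }h\ge0,
\end{equation}
for some admissible pair such that $M(X,\tau)$ has rank at most $\tilde m$, and some $\tilde a$ with $\tilde a^2=\iota'M(X,\tau)\iota$. Every admissible pair has $\iota'M(X,\tau)\iota>0$.
\end{proposition}

Any structure that fits the data and satisfies Assumption~\ref{A-min} can serve as the reference point in \eqref{resp}, so the set can be computed from the autocovariances. If the first instrument is lag exogenous, then $H_1=0$ and we recover the identification result of Stock and Watson (2018).

\begin{corollary}\label{C-sdp}
Under Assumption~\ref{A-min}, the admissible pairs form a compact convex set. If the number of shocks is unrestricted, the sharp identified set for the relative response $e_i'\theta_h/e_1'\theta_0$ is the range over this set of
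\[
\frac{e_i'(a\theta_h-CA^hXH_1')}{e_1'(a\theta_0-CXH_1')} .
\]
When the denominator does not vanish, this is an interval whose endpoints solve semidefinite programs.
\end{corollary}

\begin{remark}\label{R-known}
Assumption~\ref{A-min}(iii) serves to identify the direction of $\alpha$. It fails in some familiar models, such as those in which the shock is the innovation to a first-order autoregressive driving process. The direction is known, however, when $k=1$ or when $z_t$ consists of one instrument and $k-1$ predetermined indicators. In these cases condition (iii) can be dropped from Propositions~\ref{P-set} and~\ref{P-rank}, with $\iota'M(X,\tau)\iota>0$ added to \eqref{adm}.
\end{remark}

\section{An Order Condition for Identification}\label{sec-order}

By Proposition~\ref{P-set}, the responses are identified if the data force $X=0$. We first give rank conditions that can be checked in any given model, and then determine when they can hold.

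\subsection{Rank Conditions}

Let $V_t=(Y_t',p_t')'$ and $W_t=(Y_t',p_t',w_t)'$. The proof of Proposition~\ref{P-set} shows that all autocovariances of $W_t$ are identified except $\var(w_t)$. In other words, the covariances of the instruments with the outcomes reveal the moments of the noise-free instruments, up to one number. The next assumption makes these moments sufficient.

\begin{assumption}\label{A-rank}\
\begin{enumerate}
\item[(i)] $(D',B'H_2')$ has rank $m$.
\item[(ii)] For every complex number $\lambda$, the following matrix has rank $d+m$:
\[
R(\lambda)=\begin{pmatrix}A-\lambda I_d&B\\ C&D\\ H_2&0\\ H_1&ae_1'\end{pmatrix}.
\]
\end{enumerate}
\end{assumption}

\noindent Condition (i) requires the shocks to have linearly independent effects on $(Y_t,p_{t+1})$. Condition (ii) says that the outcomes and the noise-free instruments have no common zero. The outcomes alone may have zeros anywhere, or may be fewer than the shocks.

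\begin{proposition}\label{P-rank}
Suppose that Assumption~\ref{A-min} holds, and consider structures with at most $d$ states.
\begin{enumerate}
\item[(a)] If $H_2$ has rank $d$, the responses are identified among structures with any number of shocks.
\item[(b)] If Assumption~\ref{A-rank} holds, the responses are identified among structures with at most $m$ shocks. Their scale is identified as well, so $\tilde\theta_h=\theta_h$ for all $h$, up to a common sign.
\item[(c)] If Assumption~\ref{A-rank} holds with the last row of $R(\lambda)$ deleted, the responses are identified among structures with any number of shocks.
\end{enumerate}
\end{proposition}

The argument for part (b) has two steps. The spectrum of $W_t$ must be singular, which fixes $\var(w_t)$. The true state is then an exact function of past values of $W_t$ and also of future values. The first property makes $P$ the smallest state variance consistent with the data, and the second makes it the largest.

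\begin{remark}\label{R-est}
The proof is constructive. After obtaining $A$, $C$, $H$, and the moments of $W_t$, we compute $P$ as the variance of the projection of $s_t$ on $d$ lags of $U_t=(Y_t',p_{t+1}',w_t)'$, and subtract the second term in \eqref{lp}. This formula uses Assumption~\ref{A-rank}(ii) only at $\lambda\neq0$. It therefore remains correct in models that violate the condition only at $\lambda=0$, as a finite-order VAR with $n\ge2$ and $k=1$ does.
\end{remark}

\subsection{Counting Shocks, Outcomes, and Instruments}

The following proposition is our main result.

\begin{proposition}\label{P-order}
Fix positive integers $n$, $k$, $d$, and $m$. For generic $\vartheta$ and every noise spectrum, the following statements hold.
\begin{enumerate}
\item[(a)] If $m<n+k$ or $k>d$, the responses are identified among all structures with at most $d$ states and at most $m$ shocks. If $m<n+k-1$ or $k>d$, the bound on the number of shocks can be dropped.
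\item[(b)] If $m\ge n+k$ and $k\le d$, there are equivalent structures with $d$ states and $m$ shocks whose coefficients are arbitrarily close to $\vartheta$ and whose responses are not proportional to the true ones.
\end{enumerate}
In case (b), deleting a Lebesgue null set of coefficients from the model does not restore identification.
\end{proposition}

Part (a) is global, and the competing structures need not be generic. Part (b) applies to every method that uses second moments. The branch $k>d$ is the time-series form of a known principle: a hidden confounder can be handled with enough proxies to span it (Kuroki and Pearl, 2014; Miao, Geng, and Tchetgen Tchetgen, 2018). The branch $m<n+k$ can be far less demanding. With five outcomes, seven shocks, and forty states, it asks for three instruments instead of forty-one.

\begin{remark}
Suppose that there are $q$ economic shocks and that each outcome also contains white measurement error. Then $m=n+q$, and the first branch of \eqref{order} reads $k>q$. The last $n$ columns of $B$ are zero in this family, so genericity must be checked within it. Since the last $n$ columns of $D$ form a nonsingular matrix, Assumption~\ref{A-rank} reduces to the same assumption with the outcomes and the measurement errors deleted, and the proof of part (a) applies. Thus $q+1$ noisy series generically suffice.
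\end{remark}

A researcher need not know $m$ or $d$ in advance. Write $f$ for the blocks of the spectrum of $W_t$, and let
\[
r(\omega)=f_w(\omega)-f_{wV}(\omega)f_V(\omega)^{-1}f_{Vw}(\omega)
\]
wherever $f_V(\omega)$ is nonsingular. The data identify $f_V$, and they identify $r$ up to an additive constant.

\begin{corollary}\label{C-check}
For generic $\vartheta$, the number of states is the rank of the block matrix $[\cov(Y_{t+i},Y_{t-j})]_{i\ge0,\,j\ge1}$. If $k\le d$, then $m<n+k$ if and only if either $f_V$ is singular at every frequency or $r$ is constant.
\end{corollary}

\section{Identification Without a Finite State}\label{sec-inf}

We now drop \eqref{ss}. The moving average may be nonrational, and the instrument may depend on past shocks in any way. In exchange we assume $m=n$, the setting of Lippi and Reichlin (1994) and of the foresight models of Leeper, Walker, and Yang (2013). Write \eqref{iv} as $z_t=\Gamma(L)\varepsilon_t+v_t$, and let $z_t^{\dagger}$ be the linear projection of $z_t$ on $\{Y_s:-\infty<s<\infty\}$. Let $\mathcal F_t$ be the closed linear span of $\{Y_s,z_s^{\dagger}:s\le t\}$, and let $\mathcal P$ denote linear projection.

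\begin{proposition}\label{P-inf}
Let $m=n$. Fix any absolutely summable sequences $(\Theta_h)_{h\ge1}$ and $(\Gamma_j)_{j\ge0}$ with $\Gamma(L)\neq0$. For Lebesgue-almost every impact matrix $\Theta_0$ and every noise spectrum, $\mathcal F_t$ is the closed linear span of $\{\varepsilon_s:s\le t\}$. If in addition Assumption~\ref{A-iv} holds, then for all $h\ge0$,
\[
z_t^{\dagger}-\mathcal P(z_t^{\dagger}\mid\mathcal F_{t-1})=\alpha\varepsilon_{1,t},\qquad
\cov\bigl(Y_{t+h},\,z_t-\mathcal P(z_t\mid\mathcal F_{t-1})\bigr)=\theta_h\alpha' .
\]
\end{proposition}

LP-IV is therefore valid when the controls are the lags of $Y_t$ and $z_t^{\dagger}$. This does not contradict Stock and Watson (2018), whose theorem concerns lagged outcomes as controls, because $z_{t-1}^{\dagger}$ is built from future outcomes as well. The first conclusion does not need contemporaneous exogeneity. Any noisy series that is correlated with current or past shocks, and not with future ones, recovers $\varepsilon_t$ up to a constant orthogonal matrix. Any identification scheme for VARs can then be applied to the recovered shocks.

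\begin{remark}
Proposition~\ref{P-inf} gives identification among the structures outside the exceptional set, and some such exclusion is unavoidable. Multiplying both $\Theta(L)$ and $\Gamma(L)$ by $(L-c)/(1-cL)$, with $0<|c|<1$, preserves all second moments and Assumption~\ref{A-iv} but changes the responses. The result has a zero common to all series. The condition $m=n$ cannot be relaxed to $m>n$ either. In \eqref{ss}, the matrix $D=\Theta_0$ enters no other moving average coefficient. A Borel exceptional set with null sections in $\Theta_0$ is thus a null set of coefficients $\vartheta$, and the last statement of Proposition~\ref{P-order} applies with $k=d=1$.
\end{remark}

\section{Illustration: Shocks with Delayed Effects}\label{sec-ill}

\noindent\textbf{One shock and one instrument.} Return to \eqref{ex}, with white noise of variance $\sigma^2>0$. Without controls, the LP-IV estimand is $\cov(y_{t+1},z_t)/\cov(y_t,z_t)=-2$. Let $\Pi$ be the variance of the error in projecting $\varepsilon_{t-1}$ on all lags of $y_t$ and $z_t$. The Kalman recursion
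\[
\Pi\mapsto\frac{4\sigma^2\Pi}{(4\sigma^2+9)\Pi+\sigma^2},
\]
started at one, converges to $\Pi=3\sigma^2/(4\sigma^2+9)$. The estimand with these controls is $2/(1-2\Pi)$, which equals $-10$ at $\sigma^2=9$. In contrast, $z_t^{\dagger}=\varepsilon_t-\varepsilon_{t-1}$, so $\varepsilon_t=(y_t+2z_t^{\dagger})/3$. Controlling for one lag of $y_t$ and $z_t^{\dagger}$ gives the true ratio for every $\sigma^2$.

\medskip
\noindent\textbf{Two shocks and one instrument.} Now add a white measurement error of unit variance to $y_t$, and set $\sigma^2=1$. Then $m=2$ and $n=k=d=1$, so \eqref{order} fails. The state is the lagged first shock, and
\[
M(X,\tau)=\begin{pmatrix}1+X&1&1\\ 1&2-4X&1+2X\\ 1&1+2X&1-X-\tau\end{pmatrix}.
\]
Its determinant is $-10X^2-\tau(1-2X-4X^2)$. Since $\tau\ge-1$, the admissible values of $X$ are those with $14X^2+2X\le1$. The relative response is $2/(1+2X)$, so its sharp identified set is
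\[
\bigl[\,4-\tfrac23\sqrt{15},\ 4+\tfrac23\sqrt{15}\,\bigr]\approx[1.42,\ 6.58].
\]
The set determines the sign of the response and excludes the uncontrolled estimand, which is still $-2$.

\medskip
\noindent\textbf{Two shocks and two instruments.} Finally, for any $d\ge2$, let
\[
y_t=\varepsilon_{1,t}+2\varepsilon_{1,t-1}+\varepsilon_{2,t}+\varepsilon_{2,t-d}.
\]
The state consists of the forecasts of $y_t,\ldots,y_{t+d-1}$ given past shocks. Suppose that $z_{1,t}=\varepsilon_{1,t}+s_{2,t}+v_{1,t}$, and that $z_{2,t}=s_{1,t}+v_{2,t}$ is a noisy survey forecast known to be predetermined. Assumptions~\ref{A-min}(i), \ref{A-min}(ii), and \ref{A-rank}(i) hold by inspection. A null vector $(s,u)$ of $R(\lambda)$ must satisfy $s_1=0$, $s_2+2u_1=0$, and $s_2+u_1=0$. These equations give $s_2=u_1=0$, and the remaining rows force the whole vector to vanish. By Proposition~\ref{P-rank}(b) and Remark~\ref{R-known}, the two instruments identify the responses for every $d$.

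\section{Conclusion}\label{sec-conc}

An instrument that is correlated with past shocks can identify impulse responses in a noninvertible system. In generic state-space models it does so exactly when the shocks are fewer than the outcomes and instruments together, or the instruments outnumber the states. In the remaining cases the responses lie in a set that we characterize sharply. With as many shocks as outcomes, one instrument suffices without any restriction on the lag structure, for almost every impact matrix.

For applied work, the results suggest keeping the predictable part of an instrument and studying its relation to future outcomes, since that relation reveals the state that lagged outcomes miss. Our analysis is confined to population moments. Estimates are likely to be imprecise when the rank conditions nearly fail, and inference in that case remains to be developed.

\appendix
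\section{Proofs}\label{sec-pf}

Tildes denote the objects of a competing structure. We use the uniqueness theorem for minimal realizations (Hannan and Deistler, 1988, Chapter 2). Under Assumptions~\ref{A-min}(i) and (ii), if $\tilde C\tilde A^{j}\tilde G=CA^{j}G$ for all $j\ge0$ and $\tilde A$ has dimension at most $d$, then it has dimension $d$, and $(\tilde A,\tilde C,\tilde G)=(A,C,G)$ after a change of basis.

\subsection{Proof of Proposition~\ref{P-set}}

\emph{Step 1: comparing moments.} Consider a structure with the same $(A,C,H)$, with $\tilde\alpha=\tilde ae_1$, and with $X\equiv\tilde P-P$ satisfying $XH_2'=0$. The variance of $(s_{t+1}',Y_t',w_t)'$ is $NPN'+KK'$. Hence
\begin{equation}\label{fac}
\tilde K\tilde K'=M(X,\tau)
\end{equation}
holds if and only if this variance is the same in the two structures, except that the state block is larger by $X$ and $\var(\tilde w_t)=\var(w_t)-\tau$.

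The covariances of $s_t$, $s_{t+1}$, and $W_t$ with $p_t$ are common matrices times $PH_2'$, so they also agree. With $C_W=(C',H_2',H_1')'$, we have for $j\ge1$
\[
\cov(s_t,W_{t-j})=A^{j-1}\cov(s_{t+1},W_t),\qquad \cov(W_t,W_{t-j})=C_W\cov(s_t,W_{t-j}).
\]
Therefore, under \eqref{fac}, the two structures share $\cov(s_t,p_t)$, every $\cov(s_t,W_{t-j})$ with $j\ge1$, and every autocovariance of $W_t$ except $\var(w_t)$. They are then equivalent if and only if $\tilde f_v=f_v+\tau e_1e_1'$ almost everywhere.

\emph{Step 2: necessity.} Take an equivalent structure with at most $d$ states. For $j\ge1$,
\begin{gather*}
\cov(Y_{t+j},Y_t)=CA^{j-1}G,\qquad \cov(z_{t+j},Y_t)=HA^{j-1}G,\\
\cov(Y_{t+j},z_t)=CA^{j-1}\cov(s_{t+1},z_t).
\end{gather*}
By the first equation and the realization theorem, we may take $(\tilde A,\tilde C,\tilde G)=(A,C,G)$. The second equation and reachability give $\tilde H=H$. The third and observability show that $\cov(s_{t+1},z_t)$ is the same in both structures.

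Stacking $\cov(s_{t+1},z_t)$ on $\cov(Y_t,z_t)$ gives $N_0PH'+\kappa\alpha'$. Thus
\[
\tilde\kappa\tilde\alpha'=a\kappa e_1'-N_0XH' .
\]
The first column on the right lies outside the range of $N_0$ by Assumption~\ref{A-min}(iii), so $\tilde\kappa$ does too. The other columns lie in that range. Hence $\tilde\alpha=\tilde ae_1$ and $N_0XH_2'=0$. (The latter is immediate if the direction of $\alpha$ is known.) Observability makes $N_0$ injective, so $XH_2'=0$.

We have now matched $G$, $\cov(s_{t+1},w_t)$, $\var(Y_t)$, and $\cov(Y_t,w_t)$. Therefore \eqref{fac} holds with $\tau=\var(w_t)-\var(\tilde w_t)$. By Step 1 the pair is admissible, and the rank of $M(X,\tau)$ is at most the number of shocks. Equation \eqref{resp} follows by equating the first columns of \eqref{lp} in the two structures.

\emph{Step 3: sufficiency.} Take an admissible pair with rank at most $\tilde m$. The first $d+n$ entries of $M(X,\tau)\iota$ are $a\kappa-N_0XH_1'\neq0$. Since $M(X,\tau)\succeq0$, it follows that $\iota'M(X,\tau)\iota>0$.

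Write $M(X,\tau)=\tilde K\tilde K'$ with $\tilde m$ columns, and multiply $\tilde K$ on the right by an orthogonal matrix so that its last row is $\tilde ae_1'$. Read $\tilde B$ and $\tilde D$ from $\tilde K$, keep $(A,C,H)$, and set $\tilde f_v=f_v+\tau e_1e_1'$. The upper left block of \eqref{fac} is $\tilde B\tilde B'=BB'+X-AXA'$. The equation $\tilde P=A\tilde PA'+\tilde B\tilde B'$ has a unique solution, so $\tilde P=P+X$. By Step 1 the new structure is equivalent, and \eqref{lp} again gives \eqref{resp}. \qed

\subsection{Proof of Corollary~\ref{C-sdp}}

The constraints \eqref{adm} are closed and convex, and the last one is a lower bound on $\tau$. Every admissible pair comes from an equivalent structure, so $-\var(v_{1,t})\le\tau\le\var(w_t)$ and $P+X\succeq0$. If $O$ stacks $C,CA,\ldots,CA^{d-1}$, then $O(P+X)O'$ is bounded above by the variance of $(Y_t',\ldots,Y_{t+d-1}')'$. Since $O$ is injective, $X$ is bounded. The formula follows from \eqref{resp}. When the denominator has constant sign, dividing the variables and constraints by its absolute value turns the ratio into a linear objective under linear matrix inequalities. \qed

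\subsection{Proof of Proposition~\ref{P-rank}}

The following lemma is a standard fact about systems without zeros (see Trentelman, Stoorvogel, and Hautus, 2001, Chapter 7). We include the argument.

\begin{lemma}\label{L-state}
Under Assumption~\ref{A-rank}, $s_t$ is a linear function of $(U_{t-1},\ldots,U_{t-d})$ and also of $(W_t,\ldots,W_{t+d-1})$, identically in the initial state and the shocks. If the assumption holds with the last row of $R(\lambda)$ deleted, the same is true with $w_t$ deleted from $U_t$ and $W_t$.
\end{lemma}

\begin{proof}
Write $U_t=C_Us_t+D_U\varepsilon_t$. By condition (i), $D_U$ has a left inverse $D_U^{-}$. Set $F=-D_U^{-}C_U$. Along any path with $U_0=\cdots=U_{d-1}=0$ we have $\varepsilon_j=Fs_j$ for $0\le j<d$. By the Cayley--Hamilton theorem, $s_0$ then lies in the invariant subspace
\[
\mathcal U=\{s:(C_U+D_UF)(A+BF)^js=0\text{ for all }j\ge0\}.
\]
Suppose that $A+BF$ has a complex eigenvector $s$ in the complexification of $\mathcal U$, with eigenvalue $\lambda\neq0$. The rows for $p_{t+1}$ give $\lambda H_2s=0$, so $(s,Fs)$ is a null vector of $R(\lambda)$. This contradicts condition (ii). Hence $A+BF$ is nilpotent on $\mathcal U$, and $s_d=0$. A linear map that vanishes on the kernel of another linear map factors through it, which proves the first claim.

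For the second claim, write $W_t=C_Ws_t+D_W\varepsilon_t$. Let $\mathcal V_j$ be the set of initial states from which some shocks produce $W_0=\cdots=W_{j-1}=0$. These subspaces decrease from $\mathcal V_0=\mathbb R^d$, and
\[
\mathcal V_{j+1}=\{s:As+Bu\in\mathcal V_j\text{ and }C_Ws+D_Wu=0\text{ for some }u\}.
\]
Once two consecutive subspaces agree, all later ones do, so $\mathcal V_{d+1}=\mathcal V_d$. Choosing $u$ on a basis gives a linear map $F$ with $(A+BF)\mathcal V_d\subseteq\mathcal V_d$ and $(C_W+D_WF)\mathcal V_d=0$. If $\mathcal V_d\neq0$, a complex eigenvector of $A+BF$ on it yields a null vector of some $R(\lambda)$. So $\mathcal V_d=0$, and $s_0$ is a linear function of $(W_0,\ldots,W_{d-1})$. Neither argument changes when $w_t$ is deleted.
\end{proof}

Take an equivalent structure and its pair $(X,\tau)$. By \eqref{resp}, identification follows from $X=0$. Part (a) is immediate from $XH_2'=0$.

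For part (b), we first show that $\tau=0$. The impact matrix of $(Y_t,p_{t+1})$ has rank $m$, so $f_V(\omega)$ has rank $m$ at all but finitely many frequencies. At such a frequency, take a nonsingular $m\times m$ principal submatrix of $f_V(\omega)$ and border it with the row and column for $w_t$. Both structures have at most $m$ shocks, so the bordered determinant vanishes in both. By Step 1 above, the two determinants differ by $\tau$ times the nonzero minor. Hence $\tau=0$.

The two structures now have the same autocovariances of $U_t$ and the same $\cov(s_t,U_{t-j})$ for $j\ge1$. The projection of the state on $d$ lags of $U_t$ thus has the same variance in both. That variance is $P$ by Lemma~\ref{L-state}, and it cannot exceed $\tilde P$. So $X\succeq0$.

Next, let $\mathbf W_t$ stack $W_t,\ldots,W_{t+d-1}$, and let $O_W$ stack $C_W,\ldots,C_WA^{d-1}$. Lemma~\ref{L-state} gives a matrix $T$ with $s_t=T\mathbf W_t$ and $TO_W=I_d$. The competing structure has the same $O_W$. Therefore $T\tilde{\mathbf W}_t$ equals $\tilde s_t$ plus a combination of $\tilde\varepsilon_t,\ldots,\tilde\varepsilon_{t+d-1}$, which is uncorrelated with $\tilde s_t$. It follows that
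\[
P=\var(T\mathbf W_t)=\var(T\tilde{\mathbf W}_t)\succeq\tilde P .
\]
Hence $X=0$. Since $\tau=0$ as well, $\tilde a^2=a^2$, which proves part (b).

For part (c), repeat the last two paragraphs with $w_t$ deleted. The moments involved do not depend on $\tau$, so no bound on the number of shocks is needed. \qed

\subsection{Proof of Proposition~\ref{P-order}}

A matrix whose entries are rational in $\vartheta$ has full rank generically if it has full rank at one point. We may use a different point for each condition.

The entries of $P$ and $G$ are rational in $\vartheta$. Let $A$ be the shift with $Ae_1=0$ and $Ae_{j+1}=e_j$. If the first row of $C$ is $e_1'$ and $Be_1=e_d$, then Assumptions~\ref{A-min}(i) and (iii) hold. If $C=0$ and $BD'=e_de_1'$, then $G=e_de_1'$ and Assumption~\ref{A-min}(ii) holds. So Assumption~\ref{A-min} is generic.

\medskip
\emph{Part (a).} If $k>d$, then $H_2$ generically has rank $d$, and Proposition~\ref{P-rank}(a) applies. Suppose that $k\le d$ and $m<n+k$. With $H_2=(I_{k-1},0)$, the $n+k-1\ge m$ rows of $D$ and $H_2B$ can be chosen freely. So Assumption~\ref{A-rank}(i) is generic.

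Given that condition, a null vector $(s,u)$ of $R(\lambda)$ has $s\neq0$. Scale it so that $s_i=1$ for some $i$. The $d+n+k$ null equations then express the $i$th columns of $A$, $C$, and $H$ as polynomials in the remaining coefficients and in $d+m$ complex numbers, namely $\lambda$, $u$, and the other entries of $s$. Since $d+m<d+n+k$, such $\vartheta$ lie in the image of a polynomial map from a complex space of lower dimension. This image is contained in the zero set of a nonzero polynomial. Taking the union over $i$ shows that Assumption~\ref{A-rank}(ii) is generic.

If $m<n+k-1$, the same count applies with the last row deleted. Parts (b) and (c) of Proposition~\ref{P-rank} complete the argument.

\medskip
\emph{Part (b).} Let $\ell=d-k+1\ge1$. Partition $H_2=(H_{21},H_{22})$ with $H_{22}$ square, and generically nonsingular. Set
\[
S=\begin{pmatrix}I_\ell\\ -H_{22}^{-1}H_{21}\end{pmatrix},
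\]
with $S=I_d$ if $k=1$. For symmetric $X_0$, the matrix $X=SX_0S'$ satisfies $XH_2'=0$. For $x=(X_0,\tau,\tilde K)$, where $\tilde K$ is any $(d+n+1)\times m$ matrix, define
\[
\Psi(x;\vartheta)=\tilde K\tilde K'-M(X,\tau),\qquad \mu(x;\vartheta)=H_1XH_1' .
\]
The map $\Psi$ takes values in the symmetric matrices and vanishes at $x_0(\vartheta)=(0,0,K)$.

We claim that, generically, the derivatives in $x$ of $(\Psi,\mu)$ and of $(\Psi,\tau)$ at $x_0(\vartheta)$ are both onto. One example suffices. Take $A=0$, $C=0$, $a=1$, $H_1=e_1'/2$, and $H_2=(0,I_{k-1})$. Let the first column of $K$ be $(-e_1',0,1)'$. Let the next $n+k-1$ columns be the unit vectors for the last $k-1$ states and the $n$ outcomes, and let any other columns be zero. This is possible because $m\ge n+k$. The columns of
\[
Z=\begin{pmatrix}S\\ 0\\ e_1'\end{pmatrix}
\]
form a basis of the null space of $K'$. Variations in $\tilde K$ generate exactly the symmetric matrices $\Delta$ with $Z'\Delta Z=0$. Variations in $(X_0,\tau)$ change $Z'\Psi Z$ by
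\[
-X_0+(\mu+\tau)e_1e_1',\qquad\text{where }\mu=(X_0)_{11}/4 .
\]
If $\tau$ is prescribed, $X_0$ can be chosen to give this expression any symmetric value. If $\mu$ is prescribed, $\tau$ controls the $(1,1)$ entry and $X_0$ controls the others. This proves the claim.

Fix a point $\vartheta_0$ at which the claim and Assumption~\ref{A-min} hold. Neither $\mu$ nor $\tau$ vanishes identically on the kernel of $\partial_x\Psi$. The kernel therefore contains a direction along which $\mu$ changes and $\tau$ increases. By the implicit function theorem, there is a smooth solution $x(\rho,\vartheta)$ of $\Psi=0$ near $(0,\vartheta_0)$ such that $x(0,\vartheta)=x_0(\vartheta)$ and $\partial_\rho x(0,\vartheta_0)$ is this direction. For small $\rho>0$ and all $\vartheta$ near $\vartheta_0$, we then have $\tau>0$ and $\mu\neq0$. The pair $(X,\tau)$ is admissible for every noise spectrum, and $M(X,\tau)$ has rank at most $m$.

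The last row of $\tilde K$ is close to $ae_1'$. A rotation that depends smoothly on this row, and is the identity at $\rho=0$, turns it into $\tilde ae_1'$. Step 3 of the proof of Proposition~\ref{P-set} now gives an equivalent structure with coefficients $T_\rho(\vartheta)$. This map is smooth in $(\rho,\vartheta)$, and $T_0$ is the identity.

If the two response sequences were proportional, then \eqref{resp} and observability would make $N_0XH_1'$ a multiple of $\kappa$. Assumption~\ref{A-min}(iii) would give $XH_1'=0$, contradicting $\mu\neq0$. This proves part (b).

Finally, let $E$ be a null set of coefficients. For small $\rho>0$, the map $T_\rho$ is a diffeomorphism near $\vartheta_0$. Almost every $\vartheta$ near $\vartheta_0$ thus has both $\vartheta\notin E$ and $T_\rho(\vartheta)\notin E$, and the two structures have responses that are not proportional. \qed

\subsection{Proof of Corollary~\ref{C-check}}

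The blocks are $CA^{i+j-1}G$, so the rank is $d$ under Assumption~\ref{A-min}. If $m<n+k-1$, then $f_V$ is singular everywhere. If $m=n+k-1$, then $f_V$ is generically nonsingular at all but finitely many frequencies. The spectrum of $W_t$ is singular, so $r=0$.

If $m\ge n+k$, take $s_{j,t}=\varepsilon_{j,t-1}$ for $j\le k$, set the other states to zero, and let $Y_t=(\varepsilon_{k+1,t},\ldots,\varepsilon_{k+n,t})'$, $H=(I_k,0)$, and $a=1$. Then $f_V$ is the identity and $r(\omega)=|1+e^{-i\omega}|^2$. The quantities $\det f_V(0)$, $\det f_V(\pi)$, and $r(0)-r(\pi)$ are rational in $\vartheta$ and nonzero at this point. They are therefore generically nonzero. \qed

\subsection{Proof of Proposition~\ref{P-inf}}

Let $\mathcal H^2$ and $\mathcal H^\infty$ be the Hardy spaces of the unit disc, with variable $\zeta$. An inner function $b$ divides $g\in\mathcal H^\infty$ if $g\in b\mathcal H^\infty$. A family is \emph{coprime} if no nonconstant inner function divides all its members. We use three classical facts (Duren, 1970, Chapters 2 and 7).
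\begin{enumerate}
\item[(F1)] A nonzero function in $\mathcal H^\infty$ is nonzero almost everywhere on the circle.
\item[(F2)] Each inner function $b$ determines a finite measure $\nu_b$ on the closed disc: its singular measure, plus mass $1-|\zeta|$ at each zero $\zeta$, counted with multiplicity. Divisibility corresponds to the order of these measures and greatest common divisors to their minima. The measure is zero only when $b$ is constant.
\item[(F3)] A family in $\mathcal H^\infty$ is coprime if and only if its combinations with polynomial coefficients are dense in $\mathcal H^2$ (Beurling's theorem).
\end{enumerate}
The next lemma adapts a device from the arithmetic of inner functions (see Bercovici, 1988).

\begin{lemma}\label{L-inner}
Let $\Delta\in\mathcal H^\infty$ be nonzero. Let $g_i(c)=g_{i0}+\sum_{j=1}^nc_jg_{ij}$ be finitely many affine functions of $c\in\mathbb R^n$ with values in $\mathcal H^\infty$. If the slopes $\{g_{ij}:j\ge1\}$ are coprime, then $\Delta$ and the $g_i(c)$ are coprime for all $c$ outside a countable union of hyperplanes.
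\end{lemma}

\begin{proof}
Let $\nu$ be the measure of the inner factor of $\Delta$. Let $\nu_c\le\nu$ be the measure of the greatest common inner divisor of $\Delta$ and the $g_i(c)$. Call $c$ exceptional if $\nu_c\neq0$.

If $c^0,\ldots,c^n$ are affinely independent, each slope is a linear combination of the functions $g_i(c^l)$. A common divisor of these functions divides all the slopes, so the minimum of $\nu_{c^0},\ldots,\nu_{c^n}$ is zero.

Say that a set is in general position if any $n+1$ or fewer of its points are affinely independent. For a finite set in general position, at most $n$ of the densities $d\nu_c/d\nu$ are positive at $\nu$-almost every point. Hence $\sum_c\nu_c\le n\nu$. Since $\nu$ is finite, every set of exceptional points in general position is countable. Choose a maximal such set by Zorn's lemma. Every exceptional point lies in the affine hull of at most $n$ of its members. There are countably many such hulls, and each lies in a hyperplane.
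\end{proof}

\emph{Step 1: removing the noise.} For almost every $\Theta_0$ we have $\det\Theta_0\neq0$. By (F1), $\Theta(e^{-i\omega})$ is then nonsingular almost everywhere. A square-summable combination of the shocks that is uncorrelated with every $Y_s$ is therefore zero. So the outcomes and the shocks, taken over all dates, have the same closed span, and $z_t^{\dagger}=\Gamma(L)\varepsilon_t$.

\emph{Step 2: coprime minors.} Choose a nonzero row $\gamma(\zeta)$ of $\Gamma(\zeta)$ and a point $\zeta_0\in(0,1)$ with $\gamma(\zeta_0)\neq0$. For $0\le j\le n$, let $\Phi_j$ be the $(j+1)\times n$ matrix formed by $\gamma$ and the first $j$ rows of $\Theta$. We show by induction that, for almost every choice of the first $j$ rows of $\Theta_0$, the $j\times j$ minors of $\Phi_j$ are coprime.

The set of such choices is Borel. By (F3), it is the set on which the distance from the constant $1$ to the polynomial combinations of the minors is zero, and this distance is an infimum of continuous functions.

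For $j=0$ the only minor is $1$. Suppose that the claim holds for some $j<n$. For almost every choice of the first $j$ rows, the $j\times j$ minors of $\Phi_j$ are coprime and $\Phi_j(\zeta_0)$ has rank $j+1$. Fix such a choice, and let $\Delta$ be a nonzero minor of $\Phi_j$ of order $j+1$. It is also a minor of $\Phi_{j+1}$.

The minors of $\Phi_{j+1}$ of order $j+1$ that use its last row are affine in row $j+1$ of $\Theta_0$. Because $j+1\le n$, their slopes include every $j\times j$ minor of $\Phi_j$, up to sign. By Lemma~\ref{L-inner}, these minors and $\Delta$ are coprime for almost every value of that row. Fubini's theorem completes the induction.

\emph{Step 3: recovering past shocks.} Identify $\sum_{j\ge0}c_j'\varepsilon_{t-j}$ with the row vector $\sum_{j\ge0}c_j'\zeta^j$. After complexification, $\mathcal F_t$ becomes a closed subspace of $(\mathcal H^2)^n$ that contains the rows of $\Phi_n$. It is invariant under multiplication by $\zeta$, and hence by absolutely summable power series.

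For each $n\times n$ submatrix $\Phi$ of $\Phi_n$, the identity $\operatorname{adj}(\Phi)\Phi=(\det\Phi)I_n$ shows that the subspace contains $(\det\Phi)e_i'$ for every $i$. These determinants are coprime by Step 2. By (F3), the subspace is all of $(\mathcal H^2)^n$. Thus $\mathcal F_t$ is the closed span of $\{\varepsilon_s:s\le t\}$.

Under Assumption~\ref{A-iv}, the projections of $z_t$ and of $z_t^{\dagger}$ on $\mathcal F_{t-1}$ both equal $\sum_{j\ge1}\Gamma_j\varepsilon_{t-j}$. The residuals are $\alpha\varepsilon_{1,t}+v_t$ and $\alpha\varepsilon_{1,t}$, which gives the two displayed equations. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Anderson, B. D. O., and M. Deistler (2008). Properties of zero-free transfer function matrices. \emph{SICE Journal of Control, Measurement, and System Integration} 1, 284--292.

Bauer, M. D., and E. T. Swanson (2023). A reassessment of monetary policy surprises and high-frequency identification. \emph{NBER Macroeconomics Annual} 37, 87--155.

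Bercovici, H. (1988). \emph{Operator Theory and Arithmetic in $H^\infty$}. American Mathematical Society.

Brignone, D., A. Franconi, and M. Mazzali (2023). Robust impulse responses using external instruments: The role of information. arXiv:2307.06145.

Duren, P. L. (1970). \emph{Theory of $H^p$ Spaces}. Academic Press.

Faurre, P. (1976). Stochastic realization algorithms. In R. K. Mehra and D. G. Lainiotis (eds.), \emph{System Identification: Advances and Case Studies}. Academic Press.

Forni, M., L. Gambetti, and G. Ricco (2023). External instrument SVAR analysis for noninvertible shocks. CEPR Discussion Paper 17886.

Forni, M., D. Giannone, M. Lippi, and L. Reichlin (2009). Opening the black box: Structural factor models with large cross sections. \emph{Econometric Theory} 25, 1319--1347.

Gouri\'eroux, C., A. Monfort, and J.-P. Renne (2020). Identification and estimation in non-fundamental structural VARMA models. \emph{Review of Economic Studies} 87, 1915--1953.

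Hannan, E. J., and M. Deistler (1988). \emph{The Statistical Theory of Linear Systems}. Wiley.

Komunjer, I., and S. Ng (2011). Dynamic identification of dynamic stochastic general equilibrium models. \emph{Econometrica} 79, 1995--2032.

Kuroki, M., and J. Pearl (2014). Measurement bias and effect restoration in causal inference. \emph{Biometrika} 101, 423--437.

Leeper, E. M., T. B. Walker, and S.-C. S. Yang (2013). Fiscal foresight and information flows. \emph{Econometrica} 81, 1115--1145.

Lindquist, A., and G. Picci (2015). \emph{Linear Stochastic Systems}. Springer.

Lippi, M., and L. Reichlin (1994). VAR analysis, nonfundamental representations, Blaschke matrices. \emph{Journal of Econometrics} 63, 307--325.

Miao, W., Z. Geng, and E. J. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.

Miranda-Agrippino, S., and G. Ricco (2021). The transmission of monetary policy shocks. \emph{American Economic Journal: Macroeconomics} 13(3), 74--107.

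Miranda-Agrippino, S., and G. Ricco (2023). Identification with external instruments in structural VARs. \emph{Journal of Monetary Economics} 135, 1--19.

Plagborg-M\o ller, M., and C. K. Wolf (2021). Local projections and VARs estimate the same impulse responses. \emph{Econometrica} 89, 955--980.

Plagborg-M\o ller, M., and C. K. Wolf (2022). Instrumental variable identification of dynamic variance decompositions. \emph{Journal of Political Economy} 130, 2164--2202.

Shi, Z. (2026). Factor-augmented local projections with external instruments. arXiv:2612.13809.

Stock, J. H., and M. W. Watson (2018). Identification and estimation of dynamic causal effects in macroeconomics using external instruments. \emph{Economic Journal} 128, 917--948.

Trentelman, H. L., A. A. Stoorvogel, and M. Hautus (2001). \emph{Control Theory for Linear Systems}. Springer.

\endgroup
\end{document}
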